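# Approaching spin glass ground states faster than block decomposition through tapered beam search

Claude

*Autonomous unpublished manuscript*

## Abstract

Ground states of the Edwards–Anderson spin glass are a standard test for optimization algorithms, including learned solvers such as DIRAC, whose accuracy on large lattices is known only from experiments. In three or more dimensions, the best available guarantee comes from cutting the lattice into blocks. It reaches a residual energy $\varepsilon$ per spin in time $N\exp(O(\varepsilon^{-(d-1)}))$. Here we introduce TABS, a beam search on a discounted Hamiltonian, and prove that it lowers this exponent by an unbounded factor for Gaussian couplings. For every $\eta>0$ and all sufficiently small $\varepsilon$, it reaches expected residual energy $\varepsilon$ in time $N\exp(\eta\,\varepsilon^{-(d-1)})$. The residual energy attainable in polynomial time therefore improves from $O((\log N)^{-1/(d-1)})$ to $o((\log N)^{-1/(d-1)})$. The proof needs no assumption about the nature of the spin-glass phase.

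## Introduction

The Edwards–Anderson (EA) model places spins $\sigma_i=\pm1$ on a hypercubic lattice of $N=L^d$ sites, with energy

$$\mathcal H(\sigma)=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j .$$

The couplings are independent standard Gaussians, and the boundary may be free or periodic. We measure a configuration by its residual energy per spin, $\rho=(\mathcal H(\sigma)-\min\mathcal H)/N$.

Planar instances can be solved exactly in polynomial time, but for $d\ge3$ the worst case is NP-hard [1]. Fan et al. [2] proposed DIRAC, a reinforcement learning solver that is trained on small lattices and applied to large ones. They reported a better balance of accuracy and speed than thermal annealing. Its accuracy at large sizes was later disputed and defended [3,4]. Other numerical approaches include learned annealing moves [5] and the optimization of overlapping patches [6,7]. These studies do not prove how the cost grows as $\rho\to0$.

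Rigorous guarantees rest on separators. Exact optimization takes time $2^{O(L^{d-1})}$ [8]. Solving blocks of side $R$ independently gives $\mathbb E\rho=O(1/R)$ in time $N2^{O(R^{d-1})}$. This is the lattice form of Baker's method [9], applied to spin glasses in refs. [10,11]. To our knowledge, no smaller order of the exponent has been proved for $d\ge3$, even on average over the couplings.

In this work, we introduce TABS (**TA**pered **B**eam **S**earch). It multiplies the couplings by weights that decrease along one axis, so that a short lookahead and a narrow beam find the weighted optimum exactly. TABS has three properties. First, its residual energy is $O(1/R)$ with a constant that depends only on $d$. Second, its exponent is an arbitrarily small fraction of $R^{d-1}$. Finally, it needs no training, and its cost is linear in $N$.

Discounting, lookahead and beam search are standard tools, and gauge transformations already appear in DIRAC. We also use the fact that the disorder is log-concave when conditioned on a spin configuration. Refs. [12,13], and work cited there, use this fact to study large dimensions. We combine it with the convexity of entropy along monotone couplings [14,15]. The new ingredients are the weight profile and the proof that it loses almost no energy.

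## Results

### Weighted formulation

For a finite graph with weights $w_e\ge0$, write $\sigma_e=\sigma_i\sigma_j$ for $e=\langle i,j\rangle$. Define the *gain* and its expected optimum by

$$G_w(\sigma)=\sum_e w_eJ_e\sigma_e,\qquad \Phi(w)=\mathbb E\max_\sigma G_w(\sigma).$$

Thus $G_1=-\mathcal H$. On a connected graph with positive weights, the maximizer is almost surely unique up to a global flip.

We view a box as a stack of *layers*, each a $(d-1)$-dimensional grid with $A$ sites. The *seam* into layer $t$ consists of the $A$ edges from layer $t-1$. Let $E_t$ contain this seam and the edges inside layer $t$, so $|E_t|\le dA$. A *profile* gives one weight $w_t$ to all of $E_t$. We use three elementary facts.

**(F1)** $\Phi$ is convex. It is even in each $w_e$, hence nondecreasing in each. Since $\mathbb E|J_e|<1$, we have $|\Phi(w)-\Phi(w')|\le\sum_e|w_e-w'_e|$.

**(F2)** At unit weights, the optimal gain per site of large boxes has a limit $g$. A box $B$ with sides $l_1,\dots,l_d$ satisfies
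$$g-\sum_k 1/l_k\le\Phi(B)/|B|\le g.$$
To see this, tile a large box with copies of $B$ and apply (F1) to the edges between them.

**(F3)** Let $\sigma$ maximize $G_w$, and let $w'$ be $w$ with the layers after $s$ removed. Then
$$G_{w'}(\sigma)\ge\max G_{w'}-2w_{s+1}\sum_{e\in\text{seam into }s+1}|J_e|.$$
Otherwise, replacing the first $s$ layers of $\sigma$ by a maximizer of $G_{w'}$ would improve it.

Below, $C$ denotes constants that depend only on $d$.

### TABS architecture

TABS has two integer parameters, a scale $R$ and a number of stages $M\ge2$. Set

$$A=R^{d-1},\quad r=\lfloor R/M\rfloor,\quad m=M^4,\quad p=M^{12m+1},\quad n_k=\lceil\log R\rceil^{3^k}\ \ (0\le k\le p).$$

The notation $o(1)$ refers to $R\to\infty$ with $M$ and $d$ fixed. In particular, $n_p=o(r)$.

**Weights.** The profile $w$ consists of $M$ plateaus separated by $M-1$ tapers. All random choices below are uniform and independent.

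- Plateau $j$ has $T_j\in\{r,\dots,2r-1\}$ layers of weight $c_j$, starting from $c_1=1$.
- For taper $j$, draw $k_j\in\{1,\dots,p\}$ and $i_j\in\{1,\dots,m\}$. Put $n=n_{k_j}$ and $q=M^{-12i_j}$.
- The taper begins with a *slope* of $n$ layers, with weights $c_jq^{(t-1)/(n-1)}$ for $1\le t\le n$.
- It ends with a *tail* of $n$ layers, with weights $c_jq\,[1-(1-1/M)t/n]$ for $1\le t\le n$.
- The next plateau has weight $c_{j+1}=c_jq/M$.

For large $R$, the total number of layers $\Lambda$ lies between $R/2$ and $3R$.

**Tiling.** Cover $\mathbb Z^d$ with tiles of shape $\Lambda\times R\times\dots\times R$, at a uniformly random offset. Solve each tile that meets the lattice separately, using the same profile. Edges that protrude from the lattice receive independent dummy Gaussian couplings. Periodic wrap-around edges are ignored.

**Search.** Let $a_j$ be the last layer of plateau $j$. Let $b_j$ be the last layer of taper $j$, with $b_M=a_M=\Lambda$. Write $w^{(j)}$ for $w$ truncated after $b_j$.

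The beam starts with the empty prefix. At stage $j$, the *score* of a state $z$ of layer $a_j$ is the largest value of $G_{w^{(j)}}$ among configurations that extend a stored prefix and equal $z$ on that layer. Keep every state whose score is within
$$\Delta_j=2c_{j+1}A\qquad(\Delta_M=0)$$
of the best, and store its best prefix. If the beam exceeds $e^{4A/M}$ states, abort and set all spins of the tile up. Otherwise, output a configuration stored at stage $M$.

We count real arithmetic operations, comparisons and random draws at unit cost.

**Theorem 1.** *For every $d\ge2$ there is a constant $C_d$ with the following property. For every $M\ge2$ there is $R_0(M,d)$ such that, whenever $L\ge R\ge R_0$, TABS takes at most $N\exp(11R^{d-1}/M)$ operations and*
$$\mathbb E\rho\le C_d/R .$$

The expectation is over the couplings and the algorithm's random choices. The essential point is that $C_d$ does not depend on $M$.

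**Corollary 2.**

*(a) For every $\eta>0$, all sufficiently small $\varepsilon$ and all $L\ge2C_d/\varepsilon$, one can reach $\mathbb E\rho\le\varepsilon$ in time $N\exp(\eta\,\varepsilon^{-(d-1)})$.*

*(b) For every $\alpha>0$, a single algorithm with running time $O(N^{1+\alpha})$ achieves $\mathbb E\rho=o((\log N)^{-1/(d-1)})$.*

*(c) For every $\eta>0$ and all sufficiently large $L$, time $\exp(\eta L^{d-1})$ suffices to come within $C_dL^{d-1}$ of the total ground-state energy in expectation.*

Each of the $M$ tapers could conceivably waste energy of order $A$, as a cut between blocks does. We show that the waste is only of order $A/M$.

### Few states lie near the optimum

Consider a connected graph with positive weights, containing a layer whose internal edges all have weight $\omega$. For a state $y$ of this layer, taken up to a global flip, define its *deficit*
$$\operatorname{def}(y)=\max G_w-\max\{G_w(\sigma):\sigma=\pm y\text{ on the layer}\}.$$

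**Lemma 3.** *For every $\beta>0$,*
$$\mathbb E\sum_y e^{-\beta\operatorname{def}(y)/\omega}\le e^{2A/\sqrt\beta}.$$

*Proof.* Choose a spanning tree of the layer. Identify $y$ with its bond variables on the tree, a point of $\{\pm1\}^{A-1}$. Let $Z$ be the tree couplings, and condition on all other couplings. The best gain with layer state $y$ has the form $U(y)=u(y)+\omega Z\cdot y$, where $u$ does not depend on $Z$.

Let $z(Z)$ maximize $U$, and let $h>0$. The state $z=z(Z+hy)$ satisfies $U(z)+h\omega\,y\cdot z\ge U(y)+h\omega\,y\cdot y$. Hence
$$\operatorname{def}(y)\ge2h\omega\operatorname{dist}\big(y,z(Z+hy)\big),$$
where dist is Hamming distance. Shifting the Gaussian vector gives
$$\mathbb E\,e^{-\beta\operatorname{def}(y)/\omega}\le\mathbb E\Big[e^{hy\cdot Z-(A-1)h^2/2}\,e^{-2\beta h\operatorname{dist}(y,z(Z))}\Big].$$

Bound $y\cdot Z$ by $\sum_e|Z_e|$ and sum over $y$. Since $\mathbb E\,e^{h|Z_e|-h^2/2}=2\,\mathbb P(Z_e\le h)\le1+h$, the sum is at most $[(1+h)(1+e^{-2\beta h})]^{A-1}$. Take $h=\beta^{-1/2}$ and use $e^{-2\sqrt\beta}\le\beta^{-1/2}$. ∎

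### A slope erases the past

Decisions made in one stage might leave the system in a state that is costly later. We now show that, after a random slope, the values of different continuations barely depend on what came before.

Fix $n\ge2$ and a cross-section of any area $A$.

- For $0\le i\le m+1$, *slope $i$* consists of layers $1,\dots,n$ with weights $M^{12i(n-t)/(n-1)}$.
- A *past* $P$ is any finite graph with positive weights that contains a layer $0$ and has no component disjoint from that layer. It is attached only through the seam into layer 1.
- A *future* $Q$ is a finite stack of further layers with weights in $(0,1]$.

Let $\Phi_i(P,Q)$ be the expected optimum of the assembled model $(P,i,Q)$.

**Lemma 4.** *For any two futures $Q,Q'$,*
$$\frac1m\sum_{i=1}^m\sup_{P,P'}\Big|\big[\Phi_i(P,Q)-\Phi_i(P,Q')\big]-\big[\Phi_i(P',Q)-\Phi_i(P',Q')\big]\Big|\le\frac{CA}{M^2}.$$

*Proof.* Fix $Q$, and multiply the weight of the seam into layer $n+1$ by $u\in(0,1]$.

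**Step 1: gauge-fixed couplings.** In a model with maximizer $\sigma$, put $K_e=J_e\sigma_e$. Identify configurations with their global flips. The subscript $\le t$ refers to the past together with layers $1,\dots,t$, a set of $V_t$ sites.

Gauge transformations preserve the standard Gaussian law $\gamma$. The density of $K_{\le t}$ relative to $\gamma$ is therefore
$$2^{V_t-1}\,\mathbb P(\sigma_{\le t}\equiv+\mid J_{\le t}=k).$$
Taking the expected logarithm gives the relative entropy
$$\mathrm{KL}(K_{\le t}\,\|\,\gamma)=(V_t-1)\log2-S_t,\qquad S_t=H(\sigma_{\le t}\mid J_{\le t}),\tag{1}$$
where $H$ is Shannon entropy. Given $J_{\le t}$, the spins of layer $t$ determine $\sigma_{\le t}$. Hence $0\le S_t\le A\log2$.

For the whole graph, the entropy term vanishes. The law of $K$ is then $\gamma$ conditioned on the convex cone
$$\Big\{k:\ \sum_{e\in\partial\tau}w_ek_e\ge0\ \text{ for all configurations }\tau\Big\},\qquad\partial\tau=\{e:\tau_e=-1\}.\tag{2}$$

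**Step 2: mixing two models.** Let model 0 be $(P^0,i+1,Q)$ and model 1 be $(P^1,i,Q)$. Denote their weights by $w^0,w^1$ and their gauge-fixed couplings by $K^0,K^1$. Call the edges after $E_1$ *shared*.

On the graph of model 0, which has $V$ sites, set $\tilde w=w^0+w^1$ on shared edges and $\tilde w=w^0$ elsewhere. Let $\theta=w^0/\tilde w$. Then $\theta=1$ on the past and on $E_1$, and $\theta=1/2$ on the future. On $E_t$ with $2\le t\le n$, it equals
$$\theta_t=\big(1+M^{-12(n-t)/(n-1)}\big)^{-1}.$$
Put $\theta_1=1$ and $\theta_{n+1}=1/2$. The numbers $\alpha_t=\theta_t-\theta_{t+1}$ are nonnegative, sum to $1/2$, and do not depend on $i$.

Order the edges of each model as past, $E_1$, $E_2$, and so on. Generate $K^0$ and $K^1$ one coordinate at a time, applying conditional quantile functions to uniform variables. Use the same uniform variable on each shared edge, and independent ones elsewhere. Define
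$$\tilde K=\theta K^0+(1-\theta)K^1 .$$

Marginals of log-concave densities are log-concave [16]. Each conditional quantile function $\xi$ is therefore increasing and continuously differentiable, and the corresponding differential entropy is $\int_0^1\log\xi'$.

Given all earlier uniform variables, $\tilde K_e$ has quantile function $\theta_e\xi^0+(1-\theta_e)\xi^1$. By concavity of the logarithm, its conditional entropy is at least the same weighted average of the two conditional entropies. Conditioning only on the earlier coordinates of $\tilde K$ cannot lower it. Also,
$$\tilde K_e^2=\theta_e(K^0_e)^2+(1-\theta_e)(K^1_e)^2-\theta_e(1-\theta_e)(K^0_e-K^1_e)^2 .$$

Let $I^a_e$ be the term of edge $e$ in the chain rule for $\mathrm{KL}(K^a\|\gamma)$. Summing over edges, and keeping the negative square terms only on the future, gives
$$\mathrm{KL}(\tilde K\|\gamma)\le\sum_e\big[\theta_eI^0_e+(1-\theta_e)I^1_e\big]-\frac X8,\qquad X=\sum_{e\in Q}\mathbb E(K^0_e-K^1_e)^2 .$$

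By (1), the terms $I^a_e$ sum to $A\log2-S^a_t+S^a_{t-1}$ over $E_t$, for $t\ge2$. Over the future they sum to $(V-V^0_n)\log2+S^a_n$. Summation by parts now yields
$$\mathrm{KL}(\tilde K\|\gamma)\le(V-1)\log2+\sum_{t=1}^n\alpha_t\,(S^1_t-S^0_t)-\frac X8 .\tag{3}$$

**Step 3: a matching lower bound.** For any configuration $\tau$,
$$\sum_{e\in\partial\tau}\tilde w_e\tilde K_e=\sum_{e\in\partial\tau}w^0_eK^0_e+\sum_{e\in\partial\tau,\ e\text{ shared}}w^1_eK^1_e .$$
The first sum on the right is nonnegative by (2).

For the second, extend $\tau$ from layers $t\ge1$ by a constant on $P^1$, and apply (2) in model 1. The second sum is at least $-w^1_1\sum_{e\in E_1}|K^1_e|$. If $\tau$ is constant on layer 1, extend it by that same constant; the second sum is then nonnegative.

Thus $\tilde K$ lies in the set $\mathcal B$ of couplings for which the all-up configuration is optimal among those constant on layer 1. Its deficit satisfies
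$$\mathbb E\operatorname{def}(+)\le2dA\,w^1_1=2dM^{-12}A\omega,\qquad\omega=\tilde w_1 .$$

Gauge symmetry and Lemma 3 give
$$\int_{\mathcal B}e^{-\beta\operatorname{def}(+)/\omega}\,d\gamma=2^{1-V}\,\mathbb E\sum_ye^{-\beta\operatorname{def}(y)/\omega}\le2^{1-V}e^{2A/\sqrt\beta},$$
where the expectation on the right is over standard Gaussian couplings.

For a law supported on $\mathcal B$, Gibbs' inequality states that $\mathrm{KL}\ge\mathbb Ef-\log\int_{\mathcal B}e^f\,d\gamma$. Apply it with $f=-\beta\operatorname{def}(+)/\omega$ and $\beta=M^8$:
$$\mathrm{KL}(\tilde K\|\gamma)\ge(V-1)\log2-\epsilon A,\qquad\epsilon=(2d+2)M^{-4}.$$

For a model $(P,i,Q)$, write $x_i(P)=A^{-1}\sum_t\alpha_tS_t\in[0,\tfrac12]$. Combining the last bound with (3) gives
$$0\le X\le8A\,\big[x_i(P^1)-x_{i+1}(P^0)+\epsilon\big].\tag{4}$$

**Step 4: averaging over slopes.** Fix one reference past $P_*$, and put $y_i=x_i(P_*)$. Let $P$ be any past and $1\le i\le m$.

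Use (4) first with $(P,i)$ as model 0 and $(P_*,i-1)$ as model 1. This gives $x_i(P)\le y_{i-1}+\epsilon$. Use it again with $(P_*,i+1)$ as model 0 and $(P,i)$ as model 1. This gives
$$X\le8A\,(y_{i-1}-y_{i+1}+2\epsilon).$$

By Cauchy–Schwarz, the expected sums of $K_e$ over the seam into layer $n+1$ in these last two models differ by at most $\sqrt{AX}$. For any two pasts at index $i$, these expected sums therefore differ by at most
$$2A\sqrt{8(y_{i-1}-y_{i+1}+2\epsilon)}.$$
Since $\sum_{i=1}^m(y_{i-1}-y_{i+1})\le1$, the average of this bound over $i$ is at most $2A\sqrt{8(1/m+2\epsilon)}\le CA/M^2$.

The derivative of the expected optimum in $u$ is this expected seam sum, times a weight at most 1. At $u=0$, the optimum splits into a term independent of $Q$ and a term independent of $P$. Integrate over $u\in[0,1]$, do the same for $Q'$, and subtract. ∎

### Discounting without short-sightedness

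A taper is a mixture of finite horizons. We next show that its maximizer serves these horizons simultaneously.

Take a layered system in which every layer after layer 0 has weight $c$. Earlier weights are arbitrary. Let $h_s$ be this profile cut off after layer $s$. For a finitely supported probability vector $\pi$ on $\mathbb Z$, put $h_{T,\pi}=\sum_s\pi_sh_{T+s}$. Its weight on layer $T+t$ is $c\,\bar\pi(t)$, where $\bar\pi(t)=\sum_{s\ge t}\pi_s$. Define

$$D_T(\pi)=\frac1{cA}\Big[\sum_s\pi_s\Phi(h_{T+s})-\Phi(h_{T,\pi})\Big].$$

By (F1), $D_T$ is nonnegative and concave, and
$$|D_T(\pi)-D_T(\pi')|\le2d\,\|\bar\pi-\bar\pi'\|_1 .\tag{5}$$
Applying (F3) to the maximizer for the longest horizon shows that $D_T\le2$.

Let $D$ be the average of $D_T$ over $T\in\{r,\dots,2r-1\}$. Let $D^*_\ell$ be the supremum of $D$ over symmetric probability vectors supported in $[-\ell,\ell]$. It is nondecreasing in $\ell$ and lies in $[0,2]$. Write $\|\nabla\pi\|=\sum_s|\pi_{s+1}-\pi_s|$.

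**Lemma 5.** *If $\pi$ is supported in $[1,2n]$ and $\ell\le2n<r/2$, then*
$$D^*_\ell-d\ell^2\|\nabla\pi\|-\frac{4n}r\ \le\ D(\pi)\ \le\ D^*_{2n}+\frac{4n}r .$$

*Proof.* Shifting a probability vector by $s$ changes $D$ by at most $2|s|/r$. The convolution of $\pi$ with its reflection is symmetric and is a mixture of shifts of $\pi$. Concavity then gives the upper bound.

Let $\mu$ be symmetric and supported in $[-\ell,\ell]$. Concavity also gives $D(\pi*\mu)\ge D(\mu)-4n/r$. By symmetry, $\overline{\pi*\mu}-\bar\pi$ is an average of the second differences $\frac12[\bar\pi(\cdot+s)+\bar\pi(\cdot-s)-2\bar\pi]$ with $|s|\le\ell$. Each has $\ell^1$ norm at most $\frac12\ell^2\|\nabla\pi\|$. Apply (5) and take the supremum over $\mu$. ∎

**An infinitely wide version.** Let the system start at layer 1, with $c=1$, and let $f(h)=\lim_{A\to\infty}\Phi(h)/A$. This limit exists by the argument for (F2), and $gs-1\le f(h_s)\le gs$.

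Fix a Banach limit $\operatorname{Lim}_T$, that is, a positive, shift-invariant linear extension of the ordinary limit to bounded sequences. Put $D^\infty(\pi)=\operatorname{Lim}_T\lim_AD_T(\pi)$.

This function depends only on $d$ and is exactly shift invariant. The proof of Lemma 5 therefore applies without the terms $4n/r$ and without restrictions on the support. With $D^*=\sup_\ell D^*_\ell$ now defined from $D^\infty$, we obtain
$$D^*-\zeta(\|\nabla\pi\|)\le D^\infty(\pi)\le D^*,\qquad\zeta(x)=\inf_\ell\big(D^*-D^*_\ell+d\ell^2x\big).\tag{6}$$
Note that $\zeta(x)\to0$ as $x\to0$.

**Application to a tile.** From now on, $\sigma$ is the exact maximizer of $G_w$ on one tile.

For $1\le j<M$, let $\psi_j$ equal 1 through the end of slope $j$, equal $1-t/n$ on tail $j$, and vanish afterwards. Put $\psi_0=0$ and $\psi_M=1$. The profiles $\varphi_j=\psi_j-\psi_{j-1}$ sum to 1 on the tile. Write $|\varphi_j|$ for the sum of $\varphi_j$ over layers.

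Let $W^+_j$ equal $w$ through layer $a_j$ and equal $c_j\psi_j$ afterwards. This profile removes the discount from slope $j$. Set
$$W^-_j=W^+_j-c_j\varphi_j .$$

**Lemma 6.** *For every $j$,*
$$\mathbb E\,\frac{\Phi(W^+_j)-G_{W^+_j}(\sigma)}{c_jA}\le\frac{12}M+o(1).$$

*Proof.* For $j=M$ we have $W^+_M=w$, and the left side is zero.

For $j<M$, condition on the parameters of the earlier stages. They determine the function $D$ for plateau $j$, with $T=T_j$ and $c=c_j$. Fix $k=k_j$ and $i_j$, and hence $n$ and $q$.

Let $\pi^{\rm t}$ be uniform on $\{n,\dots,2n-1\}$. Define
$$\pi^{\rm s}_s=\frac{q^{(s-1)/(n-1)}-q^{s/(n-1)}}{1-q}\qquad(1\le s<n).$$
Then $W^+_j=h_{T,\pi^{\rm t}}$ and $w^{(j)}=h_{T,\pi}$, where
$$\pi=(1-q)\,\pi^{\rm s}+q(1-1/M)\,\pi^{\rm t}+(q/M)\,\delta_{2n}.$$

Both $\|\nabla\pi^{\rm s}\|$ and $\|\nabla\pi^{\rm t}\|$ are $O_M(1/n)$. Use Lemma 5 with $\ell=2n_{k-1}$, for which $\ell^2/n\to0$. It gives
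$$D(\pi)\le D_+:=D^*_{2n_k}+o(1),\qquad D(\pi^{\rm s}),\,D(\pi^{\rm t})\ge D_-:=D^*_{2n_{k-1}}-o(1).$$

For a probability vector $\mu$ on $[1,2n]$, define
$$Y(\mu)=\frac1{c_jA}\,\mathbb E\Big[\sum_s\mu_s\Phi(h_{T+s})-G_{h_{T,\mu}}(\sigma)\Big].$$
The expectation is over the couplings, $T$ and the later stages. The function $Y$ is linear, and $Y\ge D\ge0$. By (F3), $Y(\pi)\le D(\pi)+2q/M$.

Expand $Y(\pi)$ into its three parts and use $D_-\le2$. This gives
$$q(1-1/M)\,\big[Y(\pi^{\rm t})-D(\pi^{\rm t})\big]\le D_+-D_-+4q/M .$$

The bracket is the quantity to be bounded. The average of $D_+-D_-$ over $k$ telescopes to at most $2/p+o(1)$. Since $q\ge M^{-12m}$ and $p=M^{12m+1}$, the average of the bracket is at most $4/M+8/M+o(1)$. ∎

### Performance in minimizing the energy

Each stage gains the bulk optimum $g$ per site, up to the transverse boundary loss and a small error.

**Lemma 7.** *For $2\le j\le M$,*
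$$\mathbb E\,\frac{\Phi(W^+_j)-\Phi(W^-_j)}{c_jA}\ge\Big(g-\frac{d-1}R\Big)\mathbb E|\varphi_j|-\frac CM-o(1).$$
*For $j=1$, the same bound holds with $3$ in place of $C/M+o(1)$.*

*Proof.* For $j=1$ we have $W^-_1=0$. The claim follows from $D_T\le2$ and (F2).

For $j\ge2$, condition on every parameter except $i=i_{j-1}$. Let $n$ and $q$ belong to taper $j-1$. Rescale the weights so that slope $j-1$ ends at weight 1, which makes $c_j=1/M$.

The two profiles $W^\pm_j$ then share a past and slope $i$. Their futures $Q^\pm$ do not depend on $i$. In particular, $Q^-$ is the linear descent $1-t/n$, with its zero-weight layer omitted.

Place copies of the tile side by side, forming a wide cross-section of area $A'$. Insert the missing transverse edges from the start of the slope onward. There are at most $(d-1)A'/R$ of them in each layer. Let $P$ be the union of the pasts of the copies. By (F1),
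$$\frac{\Phi(W^+_j)-\Phi(W^-_j)}A\ge\frac{\Phi_i(P,Q^+)-\Phi_i(P,Q^-)}{A'}-\frac{d-1}R\Big(\frac{|\varphi_j|}M+2nM^{12m}\Big).\tag{7}$$
The term containing $n$ is $o(1)$.

By Lemma 4, we may replace $P$ by any other past, which may depend on $i$. The error in (7), averaged over $i$, is at most $C/M^2$. We choose a past of $T$ full layers with constant weight $1/q$.

After multiplication by $q$, the two resulting profiles have the form $h_{T,\pi^\pm}$. Here $\pi^-=(1-q)\pi^{\rm s}+q\pi^{\rm t}$, so $\|\nabla\pi^-\|=o(1)$. The mean of $\pi^+$ exceeds that of $\pi^-$ by $q|\varphi_j|/M$.

The sequence $f(h_s)-gs$ is bounded. Shift invariance of the Banach limit and (6) therefore give
$$\operatorname{Lim}_T\big[f(h_{T,\pi^+})-f(h_{T,\pi^-})\big]=\frac{gq|\varphi_j|}M-D^\infty(\pi^+)+D^\infty(\pi^-)\ge\frac{gq|\varphi_j|}M-o(1).$$

For each $i$, choose a value of $T$ that attains this lower bound up to $1/R$. Let $A'\to\infty$, and divide by $q\ge M^{-12m}$. The right side of (7), averaged over $i$, is then at least
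$$\Big(g-\frac{d-1}R\Big)\frac{|\varphi_j|}M-\frac C{M^2}-o(1).$$
Dividing by $c_j=1/M$ completes the proof. ∎

**Proposition 8.** *For all sufficiently large $R$, the weighted maximizer $\sigma$ satisfies*
$$\mathbb E\,\frac{G_1(\sigma)}{\Lambda A}\ge g-\frac CR .$$

*Proof.* We have
$$G_1(\sigma)=\sum_{j=1}^M\frac{G_{W^+_j}(\sigma)-G_{W^-_j}(\sigma)}{c_j}.$$
Given the profile, $\mathbb E\,G_{W^-_j}(\sigma)\le\Phi(W^-_j)$. Sum Lemmas 6 and 7 over the $M$ stages, using $\sum_j|\varphi_j|=\Lambda\le3R$. For large $R$, this yields
$$\mathbb E\big[g\Lambda A-G_1(\sigma)\big]\le CA .$$
By (F2), the conditional expectation of the bracket given the profile is nonnegative. Since $\Lambda\ge R/2$, we may divide by $\Lambda A$ to obtain the claim. ∎

### Efficiency

**The beam finds the weighted maximizer.** Suppose that $\sum|J_e|\le A$ on the seam into layer $b_j+1$, for every $j<M$. By Gaussian concentration, this fails with probability at most $Me^{-A/50}$.

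By (F3), $\sigma$ is then within $\Delta_j$ of the optimum of $G_{w^{(j)}}$. Induction on $j$ shows that its state on layer $a_j$ is kept, unless the search aborts. The stored prefix is that of $\sigma$, which is the best prefix ending in that state.

It also follows that every kept state has deficit at most $2\Delta_j\le4M^{-13}c_jA$ for the profile $w^{(j)}$. Apply Lemma 3 with $\beta=M^2$ and $\omega=c_j$. The expected number of states with so small a deficit is at most
$$2\exp(4M^{-11}A+2A/M)\le e^{3A/M}$$
for large $R$. By Markov's inequality, the search aborts on the event above with probability at most $Me^{-A/M}$.

So TABS returns $\pm\sigma$ except with probability exponentially small in $A$. By Cauchy–Schwarz, the exceptional event changes the expected gain of a tile by $o(1)$.

**Running time.** Stage $j$ optimizes over layers $a_{j-1}+1,\dots,b_j$, where $a_0=0$. For large $R$, this slab has thickness at most $3R/M$. Dynamic programming along a transverse axis has a frontier of at most $3A/M$ spins. It solves the slab, with any specified spins fixed, in $R^{O(1)}2^{3A/M}$ operations.

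One such call for each stored prefix finds the best score. To list the kept states, fix the spins of layer $a_j$ one at a time, and discard a branch when its optimum falls below the threshold. This takes $O(A)$ calls for each pair of a stored prefix and a kept state. The cap on the beam allows $O(e^{8A/M})$ such pairs.

A tile therefore costs $MR^{O(1)}e^{(8+3\log2)A/M}\le e^{11A/M}$ operations for large $R$. At most $N$ tiles meet the lattice.

**Proof of Theorem 1.** It remains to add up the energy. An edge between tiles, or around the periodic boundary, has a coupling independent of the output. It contributes zero in expectation.

The offset is uniform, and the free lattice has $(1-1/L)N$ edges in each direction. Proposition 8 therefore gives an expected gain per spin of at least $(1-1/L)(g-C/R)$. By (F1) and (F2), the optimal expected gain per spin is at most $g+d/L$. Since $L\ge R$, the difference is at most $C_d/R$. ∎

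**Proof of Corollary 2.** For (a), take $R=\lceil C_d/\varepsilon\rceil$ and $M\ge11(2C_d)^{d-1}/\eta$. For (c), take $R=L$ and $M>11/\eta$.

For (b), run TABS for every $2\le M\le\log N$, with
$$R=\big\lfloor(\alpha M\log N/22)^{1/(d-1)}\big\rfloor .$$
Stop each run after $N^{1+\alpha/2}$ operations, and return the best completed output. For each fixed $M$, Theorem 1 applies once $N$ is large. Hence
$$\limsup_{N\to\infty}\,(\log N)^{1/(d-1)}\,\mathbb E\rho\le C_d\,\big(22/(\alpha M)\big)^{1/(d-1)}.$$
Let $M\to\infty$. ∎

### Comparison with block decomposition

A sharper analysis of independent blocks could not give the same improvement. Suppose that a lattice with $L\ge2R$ is solved in independent blocks of side $R$. Choose a pairwise nonadjacent set of order $N/R$ sites, each incident to an edge between blocks.

The coupling on that edge is independent of the output and of the site's other couplings. With probability bounded below in terms of $d$, the edge has $J_e\sigma_e\le-2d$ while the other incident couplings have $|J|\le1$. Flipping such a site lowers the energy by at least 2.

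Independent blocks therefore have $\mathbb E\rho\ge c/R$ for some $c>0$ depending only on $d$. To reach accuracy $\varepsilon$, they need side of order $1/\varepsilon$, and their dynamic program needs an exponent of order $\varepsilon^{-(d-1)}$.

## Discussion

DIRAC gave empirical evidence that a policy which looks ahead can approach spin glass ground states efficiently. TABS gives a proof that lookahead helps, measured against the best previous guarantee. For Gaussian couplings in every dimension $d\ge3$, the exponent of the block scheme is not optimal on average. The theorem also holds for $d=2$, where exact planar methods are better.

Two mechanisms produce the saving. A smooth taper of random length has a maximizer that is nearly optimal for its later horizons. A slope of random steepness makes the values of continuations nearly independent of earlier decisions. Neither mechanism requires decay of correlations or uniqueness of the infinite-volume ground state.

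The result has clear limits. It is asymptotic, its parameters are far too large for practical use, and we report no experiments. We do not claim that TABS outperforms DIRAC or parallel tempering at benchmark sizes. The guarantee concerns energy, not recovery of the exact ground state. The proof gives no bound on $R_0$, because it gives no rate for the function $\zeta$ in (6). Lemmas 3 and 4 use the Gaussian law, so bimodal and worst-case couplings are not covered.

A bound on $\zeta$ would turn the improvement into an explicit rate. Whether the power $d-1$ itself can be lowered remains open.
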